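\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}{\operatorname{step}}

\begin{document}

\title{Truthful Division of Indivisible Goods without Money or Lotteries:\\
Proportional Fairness at a Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We divide $m$ indivisible goods among $n$ agents with private additive values, using neither payments nor randomization. Goods may be left unallocated. We give a polynomial-time truthful mechanism whose outcome is proportionally fair up to one good and a factor $O(1+\log(m/n))$. It therefore approximates the optimal Nash social welfare and the core in the same sense. Among truthful mechanisms that ignore the names of the goods, this factor is optimal for every constant $n$, and its cube root is necessary for every $n$, up to constants.
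\end{abstract}

\section{Introduction}
This paper is about the following problem of mechanism design \emph{without money}.
\begin{quote}
There are $m$ indivisible goods and $n$ agents. Each agent reports a value for every good, and her value for a bundle is the sum of these values. A deterministic mechanism then hands out disjoint bundles, possibly leaving some goods over. Honest reporting must be a dominant strategy, and the outcome should be as fair and as efficient as possible.
\end{quote}

\paragraph{Relevance of the model}
Course seats, donated food and inherited objects are commonly assigned without payments. A lottery need not help in such settings: truthfulness in expectation relies on risk neutrality, and fairness in expectation says little about the outcome that an agent has to live with.

We judge outcomes by \emph{proportional fairness} \cite{Kelly}, which measures fairness and efficiency at once. An allocation is $\rho$-proportionally fair if no other allocation multiplies the agents' values by more than $\rho$ on average. For divisible goods, $\rho=1$ singles out the allocations that maximize the Nash social welfare, that is, the geometric mean of the values. For indivisible goods we make the customary allowance of one extra good per agent.

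The difficulty comes from the combination of three features. Good solutions are known when any one of them is absent.
\begin{itemize}
\item Divisible goods. The truthful Partial Allocation mechanism \cite{CGG} gives every agent a $1/e$ fraction of her proportionally fair value.
\item Public values. An allocation of maximum Nash welfare is Pareto optimal and envy-free up to one good \cite{CKMPSW}.
\item Binary values. If all values are $0$ or $1$, the Nash welfare can be maximized truthfully \cite{BEF,HPPS}.
\end{itemize}
With all three features present, the known guarantees deteriorate polynomially in $m$. Babaioff and Manaker Morag \cite{BM} ask for the limits of fairness of deterministic truthful mechanisms that may discard goods. They show that the loss in the maximin share is linear for mechanisms that are neutral and non-bossy,\footnote{Informally, a mechanism is neutral if it ignores the names of the goods. It is non-bossy if no agent can change another agent's bundle without changing her own.} and they leave open what happens when either assumption is dropped.

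\subsection{Our Contribution}

\paragraph{Example 1: Round robin}
The agents take turns picking their favorite remaining good. Suppose that agent 1 values goods $a,b,c$ at $3,2,1$, and that agent 2 ranks them $b,c,a$. Agent 1 gets $\{a,c\}$ by being honest and $\{a,b\}$ by ranking $b$ first. So round robin is not truthful.

\paragraph{Example 2: Serial quotas}
Truthfulness is restored if each agent picks only once. Let agent 1 pick $q$ goods and give the rest to agent 2. If agent 1 values all goods about equally, she gets a $q/m$ fraction of her total value. If agent 2 values only the $q$ goods that agent 1 picks, all equally, then she gets nothing, and one extra good is worth a $1/q$ fraction of her total. For every $q$, one of the two losses is $\Omega(\sqrt m)$.

\paragraph{Example 3: Two goods}
The extra good cannot be dispensed with. Let two agents have values $(1,s)$ and $(1,t)$, where $0<s,t<1$. Any finite approximation to the Nash welfare must give each agent one good. By truthfulness, the owner of the first good then depends on neither $s$ nor $t$. If it is agent 1, the approximation ratio is unbounded for $s=1/2$ and $t\to0$.

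\medskip
These examples lead to the question that we study.
\begin{quote}
{\bf Main Question.} Can a deterministic truthful mechanism be proportionally fair up to one good and a subpolynomial factor, for any number of agents?
\end{quote}

The answer is yes. Our mechanism has factor $O(1+\log(m/n))$ (Theorem~\ref{thm:main}). The same bound follows for the Nash welfare and for the core, and the extra good is not needed if no good is worth more than half of an agent's proportional share (Corollary~\ref{cor:main}). To our knowledge, no subpolynomial guarantee was known for any of these objectives under deterministic truthfulness and general additive values.

The mechanism is neutral and bossy, so it belongs to a class left open in \cite{BM}. We show that every neutral mechanism loses a factor $\Omega((\log m)/n)$, and also a factor $\Omega(\log^{1/3}(m/n))$ (Theorem~\ref{thm:lower}). The optimal factor in this class is therefore $\Theta(\log m)$ for constant $n$. For general $n$ we determine it only up to the exponent of the logarithm.

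\paragraph{Technical takeaways}
Each agent receives the best of several offers, which are computed from a round-robin draft in which she does not take part. This makes truthfulness immediate. The work lies in feasibility, because different agents are served from different drafts. We show that two passes per phase, with quotas growing by a factor of five, make the offers of different agents disjoint. No conflict ever has to be resolved. The goods set aside for this purpose number only a constant times the sizes of the offers, which is why no factor of $n$ is lost.

\subsection{Related Work}

\paragraph{Closely related work}
\begin{enumerate}
\item Cole, Gkatzelis and Goel \cite{CGG} approximate proportional fairness truthfully for divisible goods, and use discarding as a substitute for payments. We take both the objective and this principle from them. Their mechanism scales each bundle down by a common fraction, which has no deterministic counterpart for indivisible goods.
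\item Amanatidis, Birmpas and Markakis \cite{ABM} give a serial-quota mechanism that guarantees a $1/\lfloor (m-n+2)/2\rfloor$ fraction of the maximin share. Amanatidis, Birmpas, Christodoulou and Markakis \cite{ABCM} characterize the truthful two-agent mechanisms that allocate every good, and deduce that $1/\lfloor m/2\rfloor$ is optimal for them.
\item Babaioff and Manaker Morag \cite{BM} allow discarding and any number of agents. They prove that, on valuations without ties between bundles, the only truthful, neutral and non-bossy mechanisms are the serial-quota mechanisms.
\end{enumerate}

\paragraph{Other related work}
Combining truthfulness with exact Pareto efficiency and non-bossiness forces a sequential dictatorship \cite{Papai}. One response is to weaken the incentive requirement. Budish's approximate competitive equilibrium \cite{Budish} is truthful in the limit of large markets. Several recent mechanisms are truthful in expectation and fair in every outcome \cite{BuTao,BFM,MTW}, and the last of these guarantees $1/6$ of the maximin share. For chores, a serial-quota mechanism already approximates the maximin share within $O(\log(m/n))$ \cite{ALW}.

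Our multiplicative form of proportional fairness is the one used in voting \cite{EKPS}. The allowance of one good follows \cite{Budish,CFS,FMS}. Three ingredients of our proofs are familiar. Computing an agent's options from the other reports alone is the usual route to truthfulness. Lemma~\ref{lem:turn} is a version of the fact that deleting one object disturbs a greedy assignment by at most one object; see \cite{BiM} for matchings and \cite{CSS} for picking sequences. Finally, steeply decreasing valuations serve to pin down an agent's bundle in \cite{ABCM,BM}, as they do in our lower bound.

\section{Model and Main Result}
There are agents $1,\dots,n$ and a set $M$ of $m$ goods, where $m\ge n\ge2$. We write $[t]=\{1,\dots,t\}$. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. An \emph{allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint subsets of $M$. A \emph{mechanism} maps each profile of reported valuations to an allocation. It is \emph{truthful} if, whatever the others report, no agent can obtain a more valuable bundle by misreporting.

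We compete against allocations that may even split goods. A \emph{fractional allocation} $x$ has entries $x_{ig}\ge0$ with $\sum_i x_{ig}\le1$ for all $g$, and $v_i(x_i)=\sum_g x_{ig}v_i(g)$. Let
\[
v_i^+(S)=\max_{g\in M}v_i(S\cup\{g\})
\]
be the value of $S$ with one extra good. An allocation $A$ is \emph{$\rho$-proportionally fair up to one good} ($\rho$-PF1) if
\begin{equation}\label{eq:pf}
\frac1n\sum_{i=1}^n\frac{v_i(x_i)}{v_i^+(A_i)}\le\rho
\qquad\text{for every fractional allocation }x.
\end{equation}
An agent whose values are all zero contributes $0$ to the sum. A mechanism is $\rho$-PF1 if its output is $\rho$-PF1 at every profile. Throughout,
\[
L=\max\{1,\lceil\log_5(m/n)\rceil\}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
There is a deterministic, truthful, polynomial-time mechanism that is $(13L+1)$-PF1.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $A$ be the output of this mechanism, and let $\rho=13L+1$.
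\begin{enumerate}
\item \emph{Nash welfare.} Every fractional allocation $x$ satisfies
$\big(\prod_i v_i(x_i)\big)^{1/n}\le\rho\,\big(\prod_i v_i^+(A_i)\big)^{1/n}$.
\item \emph{Core.} There is no nonempty coalition $S$ with a fractional allocation $x$ such that $\frac{|S|}{n}v_i(x_i)>\rho\,v_i^+(A_i)$ for all $i\in S$.
\item \emph{Ordinal shares.} In every partition of $M$ into $\rho n$ possibly empty parts, agent $i$ values some part at most as much as $A_i$. That is, she receives her $1$-out-of-$\rho n$ maximin share.
\item \emph{Small goods.} If $v_i(g)\le v_i(M)/(2n)$ for all $i$ and $g$, then \eqref{eq:pf} and parts 1 and 2 hold with $v_i$ in place of $v_i^+$ and $26L$ in place of $\rho$.
\end{enumerate}
\end{corollary}

Call a valuation \emph{strict} if its positive values are distinct; zeros are allowed. In this paper a mechanism is \emph{neutral} if, at every profile of strict valuations, permuting the goods in all reports at once leaves each agent's value for her own bundle unchanged. The mechanism of Theorem~\ref{thm:main} is neutral.

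\begin{theorem}\label{thm:lower}
If a deterministic, truthful, neutral mechanism is $\rho$-PF1, then
\[
\rho\ \ge\ \frac{\lfloor\log_2m\rfloor}{10n}
\qquad\text{and}\qquad
\rho\ \ge\ \frac{\big\lfloor(\log_2(2m/n))^{1/3}\big\rfloor}{60}.
\]
\end{theorem}

\subsection{Intuition and Proof Map}
In Example 2 no single quota suits everyone. An agent who cares about a few goods needs to pick early, and an agent who cares about many needs a large quota. We let each agent choose: she may pick one good very early, or three goods later, or thirteen goods later still.

An agent who picks late has to stay away from everything that others might pick earlier. What they might pick depends on her own report, because they in turn stay away from her early options. Yet the goods that she must avoid cannot depend on her report. To break this circle we run a draft without her, in which the others mark more goods than they could receive. If she could have marked $d$ goods so far, then her presence pushes any other agent at most $d$ places further down the available goods. A margin of $d$ extra marks per agent therefore covers all of her reports at once.

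For instance, suppose that $L\ge3$ and that two agents both rank the goods $1,2,3,\dots$, all with positive value. The mechanism below makes the following offers.
\begin{center}
\begin{tabular}{l|ccc}
 & phase 0 & phase 1 & phase 2\\ \hline
agent 1 & $\{1\}$ & $\{3,4,5\}$ & $\{13,\dots,25\}$\\
agent 2 & $\{2\}$ & $\{8,9,10\}$ & $\{38,\dots,50\}$
\end{tabular}
\end{center}

Fairness is certified by prices. A good that survives until everyone may pick $k$ goods is priced at $1/k$. The goods of one phase then cost $O(n)$ in total. Within a phase, one unit of money buys an agent no more than her offer in that phase. Summing over the $L$ phases gives the factor $O(L)$.

Section~\ref{sec:mech} defines the mechanism, Section~\ref{sec:feas} proves feasibility, and Section~\ref{sec:prices} constructs the prices. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Proof of Main Result}

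\subsection{The Mechanism}\label{sec:mech}
The \emph{list} of an agent consists of the goods for which she reports a positive value, in decreasing order of value. Ties are broken by a fixed order of the goods.

The \emph{schedule} is a fixed sequence of turns, divided into phases $p=0,1,\dots,L-1$. Each phase has two \emph{passes}, and in each pass the agents have one turn each, in the order $1,\dots,n$. Every turn of phase $p$ has \emph{quota} $5^p$. Let $\tau_{i,p}$ be the turn of agent $i$ in the first pass of phase $p$.

In the \emph{full draft}, all goods start unmarked. At a turn with quota $q$, the agent marks the first $q$ unmarked goods on her list, or all of them if fewer remain. The \emph{draft without $i$} is the same process with the turns of $i$ skipped. Let $T(\tau)$ and $T^{-i}(\tau)$ be the sets of goods marked before turn $\tau$ in these two drafts. Marking a good does not allocate it.

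\begin{quote}
{\bf Mechanism.} Let $k_p=(5^p+1)/2$. For each agent $i$ and phase $p$, the \emph{offer} $O_{i,p}$ consists of the first $k_p$ goods on the list of $i$ that lie outside $T^{-i}(\tau_{i,p})$, or all of them if there are fewer. Agent $i$ receives the offer of highest reported value among $O_{i,0},\dots,O_{i,L-1}$, with ties going to the earliest phase.
\end{quote}

This takes polynomial time. At a strict profile the fixed order of the goods is never consulted, so the mechanism is neutral.

\begin{lemma}\label{lem:truth}
If agent $i$ reports honestly, she receives a most valuable member of
\[
\mathcal F_i=\bigcup_{p=0}^{L-1}\big\{S\subseteq M\setminus T^{-i}(\tau_{i,p}) : |S|\le k_p\big\}.
\]
Consequently, no misreport benefits her.
\end{lemma}
\begin{proof}
Under an honest report, $O_{i,p}$ is a most valuable set in the $p$th family of the union, and she receives the best of these offers. The family $\mathcal F_i$ does not depend on her report, and every report gives her a member of it.
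\end{proof}

\subsection{Offers to Different Agents Are Disjoint}\label{sec:feas}
We first show that a turn cannot enlarge the difference between two drafts. Fix a list and a quota $q$. For $X\subseteq M$, let $\step(X)$ be the set of marked goods after the turn when $X$ is the set marked before it.

\begin{lemma}\label{lem:turn}
For all $X,Y\subseteq M$ we have $|\step(X)\setminus\step(Y)|\le|X\setminus Y|$.
\end{lemma}
\begin{proof}
Let $P$ be the shortest prefix of the list that contains $q$ goods outside $X$, or the whole list if there is no such prefix. Define $Q$ in the same way for $Y$. Then $\step(X)=X\cup P$ and $\step(Y)=Y\cup Q$. If $P\subseteq Q$, then $\step(X)\setminus\step(Y)\subseteq X\setminus Y$ and we are done.

Otherwise $Q\subsetneq P$. Then $Q$ is not the whole list, so $|Q\setminus Y|=q\ge|P\setminus X|$. Hence
\[
|(P\setminus Q)\setminus X|=|P\setminus X|-|Q\setminus X|\le|Q\setminus Y|-|Q\setminus X|\le|(X\setminus Y)\cap Q|.
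\]
Every good of $\step(X)\setminus\step(Y)$ lies in $(X\setminus Y)\setminus Q$ or in $(P\setminus Q)\setminus X$. By the last display, these two sets together have at most $|X\setminus Y|$ elements.
\end{proof}

\begin{lemma}\label{lem:drafts}
For every agent $i$ and turn $\tau$, we have $T^{-i}(\tau)\subseteq T(\tau)$. Moreover, $|T(\tau)\setminus T^{-i}(\tau)|$ is at most the total quota of the turns of $i$ before $\tau$.
\end{lemma}
\begin{proof}
Both sets start empty. At a turn of an agent other than $i$, Lemma~\ref{lem:turn} shows that neither $|T^{-i}\setminus T|$ nor $|T\setminus T^{-i}|$ increases. At a turn of $i$, the set $T^{-i}$ is unchanged and $T$ grows by at most the quota.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $i\ne j$, and suppose that $\tau_{j,p}$ precedes $\tau_{i,r}$. Then $O_{j,p}\subseteq T^{-i}(\tau_{i,r})$. In particular, $O_{j,p}\cap O_{i,r}=\emptyset$.
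\end{lemma}
\begin{proof}
Put $X=T^{-j}(\tau_{j,p})$ and $Y=T^{-i}(\tau_{j,p})$. Let $d$ be the total quota of the turns of $i$ before $\tau_{j,p}$.
\begin{enumerate}
\item Lemma~\ref{lem:drafts}, applied to $j$ and then to $i$, gives $|X\setminus Y|\le|T(\tau_{j,p})\setminus Y|\le d$.

\item Let $g\in O_{j,p}$. Fewer than $k_p$ goods outside $X$ precede $g$ on the list of $j$. By point 1, fewer than $k_p+d$ goods outside $Y$ precede it.

\item Follow the draft without $i$ from $\tau_{j,p}$ onward, including that turn. Once $j$ has had turns of total quota $k_p+d$, the good $g$ is marked. Otherwise $j$ would have marked $k_p+d$ distinct goods, all outside $Y$ and all preceding $g$ on her list, contrary to point 2.

\item Before phase $p$, the total quota of agent $i$ is $2(1+5+\dots+5^{p-1})=(5^p-1)/2=5^p-k_p$.
\begin{itemize}
\item If $j<i$, then $i$ has had no further turn before $\tau_{j,p}$, so $k_p+d=5^p$. The single turn $\tau_{j,p}$ provides this quota, and it precedes $\tau_{i,r}$.
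\item If $j>i$, then $i$ has had one turn of phase $p$ before $\tau_{j,p}$, so $k_p+d=2\cdot5^p$. The two turns of $j$ in phase $p$ provide this quota. Both precede $\tau_{i,r}$, because in this case the hypothesis forces $r>p$.
\end{itemize}
\end{enumerate}
In both cases $g\in T^{-i}(\tau_{i,r})$. The offer $O_{i,r}$ avoids this set by definition.
\end{proof}

\subsection{Prices}\label{sec:prices}
Fix an honestly reported profile, and let $A$ be the output. Write $u_i=v_i(A_i)$ and $w_i=\max_g v_i(g)$.

Let $R_p$ be the set of goods that are unmarked in the full draft at the end of the first pass of phase $p$. We partition $M$ into the sets
\[
D=M\setminus R_0,\qquad B_p=R_p\setminus R_{p+1}\quad(0\le p<L-1),\qquad B_{L-1}=R_{L-1}.
\]
The goods of $D$ are marked in the very first pass, so $|D|\le n$. Each good $g\in B_p$ gets the price $\pi_g=1/k_p$.

\begin{lemma}\label{lem:total}
$\sum_{g\notin D}\pi_g\le12nL$.
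\end{lemma}
\begin{proof}
For $p<L-1$, the goods of $B_p$ are marked in the second pass of phase $p$ or in the first pass of phase $p+1$. Hence $|B_p|\le n5^p+n5^{p+1}=6n5^p$. The same bound holds for $p=L-1$, since $m\le n5^L$. As $k_p\ge5^p/2$, each of the $L$ sets $B_p$ has total price at most $12n$.
\end{proof}

\begin{lemma}\label{lem:demand}
For every agent $i$ and every $y\in[0,1]^M$,
\[
\sum_{g\notin D}y_g\,v_i(g)\ \le\ u_i\Big(L+\sum_{g\notin D}\pi_gy_g\Big).
\]
\end{lemma}
\begin{proof}
Fix $p$. The set $B_p\subseteq R_p$ is disjoint from $T(\tau_{i,p})$, and hence from $T^{-i}(\tau_{i,p})$ by Lemma~\ref{lem:drafts}. By Lemma~\ref{lem:truth}, any set of at most $k_p$ goods of $B_p$ is worth at most $u_i$ to agent $i$. So her $k_p$ favorite goods of $B_p$, or all of them if there are fewer, are together worth at most $u_i$. Every other good $g\in B_p$ is then worth at most $u_i/k_p=u_i\pi_g$. It follows that
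\[
\sum_{g\in B_p}y_g\,v_i(g)\le u_i+u_i\sum_{g\in B_p}\pi_gy_g .
\]
Now sum over $p$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:disjoint} the bundles are disjoint, and by Lemma~\ref{lem:truth} the mechanism is truthful. Let $x$ be a fractional allocation. Lemma~\ref{lem:demand} gives
\begin{equation}\label{eq:agent}
v_i(x_i)\ \le\ w_i\sum_{g\in D}x_{ig}+u_i\Big(L+\sum_{g\notin D}\pi_gx_{ig}\Big).
\end{equation}
Both $u_i$ and $w_i$ are at most $v_i^+(A_i)$. Divide by $v_i^+(A_i)$ and sum over the agents with a nonzero valuation. Using $\sum_ix_{ig}\le1$ and Lemma~\ref{lem:total}, we obtain
\[
\sum_i\frac{v_i(x_i)}{v_i^+(A_i)}\ \le\ |D|+nL+\sum_{g\notin D}\pi_g\ \le\ (13L+1)n .\qedhere
\]
\end{proof}

Corollary~\ref{cor:main} is proved in Appendix~\ref{app:missing}.

\begin{remark}
Additivity is needed only for the comparison with fractional allocations. Let each valuation be monotone and subadditive, with $v_i(\emptyset)=0$. Suppose that it comes with a ranking of all goods such that exchanging a good for a higher-ranked one never lowers the value of a bundle. Budget-additive valuations are of this kind, and so is the sum of the $c$ best goods. With the rankings as lists, Lemmas~\ref{lem:truth}--\ref{lem:total} hold unchanged. For a set $Y$, Lemma~\ref{lem:demand} follows by splitting $Y\cap B_p$ into $\lceil|Y\cap B_p|/k_p\rceil$ sets of size at most $k_p$. Hence Theorem~\ref{thm:main} holds for these valuations, with $x$ ranging over ordinary allocations.
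\end{remark}

\section{Proof of the Lower Bound}\label{sec:lower}
Fix a deterministic, truthful, neutral mechanism. The loss in Theorem~\ref{thm:main} arises because an agent must choose between picking early and picking many goods. We show that, at every scale, one of any two agents faces such a choice.

\subsection{A Constraint on Every Pair of Agents}\label{sec:pair}
Fix two agents $i,j$ and a set $G$ of $N=2^\ell$ goods. Fix strict reports of all other agents that vanish on $G$. An \emph{arrangement} is a bijection $\gamma:[N]\to G$. We use two kinds of strict valuations.
\begin{itemize}
\item The valuation $\lambda_\gamma$ gives $\gamma(t)$ the value $2^{-t}$, for every $t\in[N]$.
\item For $P\subseteq[N]$, the valuation $h_{\gamma,P}$ gives $\gamma(t)$ the value $1/t$, for every $t\in P$.
\end{itemize}
All other goods have value zero.

Call $P$ \emph{obtainable} for $i$ if she receives all of $\gamma(P)$ when she reports $h_{\gamma,P}$ and $j$ reports $\lambda_\gamma$. This is equivalent to her value being $\sum_{t\in P}1/t$. Permutations of $G$ fix the other agents' reports, so by neutrality the definition does not depend on $\gamma$. By truthfulness, $P$ is obtainable as soon as \emph{some} report gives $i$ all of $\gamma(P)$ against $\lambda_\gamma$.

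Agent $i$ \emph{crosses} an index $s\in[\ell]$ if she has an obtainable set $P$ with $\min P\le2^s\le|P|$. The definitions for $j$ are symmetric.

\begin{lemma}\label{lem:cross}
No index is crossed by both $i$ and $j$.
\end{lemma}
\begin{proof}
Suppose that both cross $s$, with obtainable sets $P$ for $i$ and $Q$ for $j$. Let $a=\min P$ and $b=\min Q$.
\begin{enumerate}
\item Since $a,b\le2^s\le|P|,|Q|$, we can choose $P'\subseteq P\setminus\{a\}$ of size $b-1$ and $Q'\subseteq Q\setminus\{b\}$ of size $a-1$.

\item The sets $[b-1],\{b\},Q'$ are disjoint. So are $P',\{a\},[a-1]$, and the respective sizes agree. Hence there are arrangements $\gamma_i,\gamma_j$ and a good $z$ with
\[
\gamma_i([b-1])=\gamma_j(P'),\qquad\gamma_i(b)=\gamma_j(a)=z,\qquad\gamma_i(Q')=\gamma_j([a-1]).
\]

\item Let $i$ and $j$ have the valuations $\lambda_{\gamma_i}$ and $\lambda_{\gamma_j}$. By misreporting, $i$ could get all of $\gamma_j(P)$, which contains $\gamma_i([b])$. So her honest bundle is worth at least $\sum_{t\le b}2^{-t}$. Every bundle without $z$ is worth less, because $\sum_{b<t\le N}2^{-t}<2^{-b}$. Thus $i$ receives $z$.

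\item In the same way, $j$ could get all of $\gamma_i(Q)\supseteq\gamma_j([a])$, so $j$ receives $z$ as well.
\end{enumerate}
This contradicts the disjointness of the bundles.
\end{proof}

For $s\in[\ell]$ let $C_s=\{2^{s-1}+1,\dots,2^s\}$, so that $\frac12\le\sum_{t\in C_s}\frac1t\le1$. For $S\subseteq[\ell]$ let $C_S=\bigcup_{s\in S}C_s$. Fix an arrangement $\gamma$. To \emph{test $i$ on $S$} means to give $i$ the valuation $h_{\gamma,C_S}$ and $j$ the valuation $\lambda_\gamma$. The \emph{score} of the test is $v_i(G)/v_i^+(A_i)$.

\begin{lemma}\label{lem:test}
Let $S$ be nonempty and $r\ge0$. Suppose that for every $s\in S$ there is an integer $s'$ with $s\le s'\le s+r$ such that either $s'=\ell+1$, or $s'\le\ell$ and $i$ does not cross $s'$. Then testing $i$ on $S$ has score at least $|S|/(2r+5)$.
\end{lemma}
\begin{proof}
Let $P=\{t\in C_S:\gamma(t)\in A_i\}$. This set is obtainable. Suppose that it is nonempty, let $s\in S$ be the index with $\min P\in C_s$, and take $s'$ from the hypothesis. The positions in $C_s,\dots,C_{s'-1}$ contribute at most $r$ to $v_i(A_i)$. If $s'=\ell+1$, there are no other positions. Otherwise $i$ does not cross $s'$ and $\min P\le2^{s'}$, so $|P|<2^{s'}$. The other positions of $P$ exceed $2^{s'-1}$, so together they contribute less than $2$.

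In all cases $v_i(A_i)\le r+2$. No single good is worth more than $1/2$, so $v_i^+(A_i)\le r+5/2$. Finally, $v_i(G)\ge|S|/2$.
\end{proof}

\subsection{Testing Many Pairs Simultaneously}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first bound, take $\ell=\lfloor\log_2m\rfloor$, and let all agents except $i$ and $j$ have the zero valuation. By Lemma~\ref{lem:cross}, one of the two agents crosses no index of some set $S$ with $|S|\ge\ell/2$. Test her on $S$. Lemma~\ref{lem:test} with $r=0$ gives a score of at least $\ell/10$. Applying \eqref{eq:pf} to the allocation that gives her all of $G$ yields $\rho\ge\ell/(10n)$.

For the second bound, many pairs must score highly at the same profile. The indices crossed within a pair may depend on the reports of the other pairs, so we choose the tests at random.

Let $K=\lfloor(\log_2(2m/n))^{1/3}\rfloor\ge1$ and $\ell=K^3$. Divide $[\ell]$ into $K$ \emph{segments} of $K^2$ consecutive indices. Form $\lfloor n/2\rfloor$ disjoint pairs of agents, and give any unpaired agent the zero valuation. Assign to each pair its own set of $2^\ell$ goods, with a fixed arrangement. This is possible because $\lfloor n/2\rfloor2^\ell\le m$. Independently for each pair, choose one of its two agents uniformly. With probability $1/2$ test her on $[\ell]$, and otherwise on a uniformly random segment.

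Consider one pair, and condition on the tests of all other pairs. Their reports are strict and vanish on the goods of this pair, so Section~\ref{sec:pair} applies. There are two cases.
\begin{enumerate}
\item Some agent of the pair crosses no index of some segment. With probability at least $1/(4K)$ she is tested on that segment. The score is then at least $K^2/5$, by Lemma~\ref{lem:test} with $r=0$.

\item Each of the two agents crosses some index in every segment. By Lemma~\ref{lem:cross}, each of them also fails to cross some index in every segment. So Lemma~\ref{lem:test} applies to either agent with $S=[\ell]$ and $r=2K^2$: take $s'$ in the segment after that of $s$, or $s'=\ell+1$ if there is none. With probability at least $1/2$, the score is therefore at least $K^3/(4K^2+5)\ge K/9$.
\end{enumerate}
In both cases the conditional expectation of the score is at least $K/20$. Hence at some profile the scores sum to at least $\lfloor n/2\rfloor K/20\ge nK/60$. Apply \eqref{eq:pf} at this profile to the allocation that gives each tested agent all the goods of her pair. This yields $\rho\ge K/60$.
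\end{proof}

\section{Conclusion and Open Questions}
Up to one good, a deterministic truthful mechanism can be fair and efficient within a logarithmic factor, for any number of agents. The polynomial loss of serial quotas is thus not a consequence of truthfulness and neutrality alone. Several questions remain.

\paragraph{Many agents}
When $n$ is large, the optimal factor for neutral mechanisms lies between the orders $\log^{1/3}(m/n)$ and $\log(m/n)$. What is the right exponent? Our lower bounds concern proportional fairness, so the Nash welfare alone might admit a better ratio.

\paragraph{Names of the goods}
Theorem~\ref{thm:lower} assumes neutrality, which Lemma~\ref{lem:cross} uses to make the reports of two agents fit each other. Can a mechanism that uses the names of the goods achieve a factor $o(\log m)$ for two agents?

\paragraph{Stronger shares and richer valuations}
Corollary~\ref{cor:main} gives an ordinal maximin share. It does not give a polylogarithmic fraction of the usual maximin share for all $n$, and we do not know whether that is possible. The proof also relies on a fixed ranking of the goods, which general submodular valuations do not provide.

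\appendix
\section{Proof of Corollary~\ref{cor:main}}\label{app:missing}
We keep the notation of Section~\ref{sec:prices}. Lemma~\ref{lem:demand} with $y_g=1$ for all $g$, together with Lemma~\ref{lem:total}, gives
\begin{equation}\label{eq:rest}
v_i(M\setminus D)\le(L+12nL)\,u_i\le13nL\,u_i .
\end{equation}
\begin{enumerate}
\item If some valuation is zero, both sides vanish. Otherwise the geometric mean of the ratios $v_i(x_i)/v_i^+(A_i)$ is at most their arithmetic mean, which is at most $\rho$ by \eqref{eq:pf}.

\item Each member of such a coalition would contribute more than $\rho n/|S|$ to the sum in \eqref{eq:pf}. The sum would then exceed $\rho n$.

\item At most $n$ of the $\rho n$ parts meet $D$, so at least $13nL$ parts lie in $M\setminus D$. By \eqref{eq:rest}, one of them is worth at most $u_i$.

\item The hypothesis gives $v_i(M\setminus D)\ge v_i(M)-nw_i\ge nw_i$. So $w_i\le13L\,u_i$ by \eqref{eq:rest}, and in particular $u_i>0$ unless $v_i$ is zero. Divide \eqref{eq:agent} by $u_i$ and sum over the agents with a nonzero valuation:
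\[
\sum_i\frac{v_i(x_i)}{v_i(A_i)}\ \le\ 13L\,|D|+nL+12nL\ \le\ 26nL .
\]
Parts 1 and 2 follow from this inequality exactly as before. \qed
\end{enumerate}

\end{document}
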